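# A short proof of the mass-threshold formula for geometric-mean quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Niemann proved that the lower and upper geometric-mean quantization dimensions of a Frostman measure are the lower and upper limits of $\log(1/t)/L(t)$. Here $L(t)$ is the mean depth at which dyadic masses drop below $t$. Their theorem also encloses both values between the one-sided slopes of the $L^q$-spectrum at $1$, taken with reversed sign. We give a short, self-contained proof of the whole theorem. It uses one point in each minimal cube of mass at least $t$, one union bound, and one application of Jensen's inequality. The proof works under a weaker hypothesis, which is sharp on the polynomial scale.

## 1. The theorem

Logarithms are to base $2$, and distances are in the maximum norm. Let $\mathcal D_k$, $k\ge0$, be the nested partitions of $[0,1]^d$ into $2^{dk}$ half-open dyadic cubes of side $2^{-k}$, with the outer faces assigned to the adjacent cubes. Write $Q_k(x)$ for the cube of $\mathcal D_k$ containing $x$. Let $\nu$ be a Borel probability measure on $[0,1]^d$.

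For real $N\ge1$ put
$$
B(N)=\sup_{A\subset\mathbb R^d,\ 1\le\#A\le N}\ \int-\log\operatorname{dist}(x,A)\,d\nu(x).
$$
Thus $2^{-B(N)}$ is the geometric-mean quantization error. The corresponding dimensions are
$$
\underline D_0=\liminf_{N\to\infty}\frac{\log N}{B(N)},\qquad
\overline D_0=\limsup_{N\to\infty}\frac{\log N}{B(N)}.
$$
Since $B(N)=B(\lfloor N\rfloor)$, it does not matter whether $N$ runs through the integers or the reals.

For $0<t<1$, the stopping depth and its mean are
$$
\tau_t(x)=\min\{k\ge1:\nu(Q_k(x))<t\},\qquad L(t)=\int\tau_t\,d\nu .
$$

The upper $L^q$-spectrum is
$$
\overline\beta(q)=\limsup_{k\to\infty}\frac1k\log\sum_{Q\in\mathcal D_k}\nu(Q)^q,\qquad q>0 .
$$
It is finite, because the sum lies between $1$ and $2^{dk(1-q)}$. It is convex by Hölder's inequality, and $\overline\beta(1)=0$. Its reflected subdifferential at $1$ is therefore $[\sigma_-,\sigma_+]$, where
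$$
\sigma_-=\lim_{q\downarrow1}\frac{\overline\beta(q)}{1-q},\qquad
\sigma_+=\lim_{q\uparrow1}\frac{\overline\beta(q)}{1-q}.
$$

Finally, let $m_k=\max_{Q\in\mathcal D_k}\nu(Q)$. Kesseböhmer and Niemann [5] assume the Frostman bound
$$
m_k\le C2^{-ak}\quad(k\ge0)\qquad\text{for some }a,C>0. \tag{F}
$$
We use only the following immediate consequence of it:
$$
S_\varepsilon:=\sum_{k\ge0}m_k^{\varepsilon}<\infty\qquad\text{for every }\varepsilon>0. \tag{H}
$$

**Theorem.** *Assume* (F), *or more generally* (H). *Then:*

**(a)** $\displaystyle \underline D_0=\liminf_{t\downarrow0}\frac{\log(1/t)}{L(t)}$ *and* $\displaystyle \overline D_0=\limsup_{t\downarrow0}\frac{\log(1/t)}{L(t)}$.

**(b)** *For any fixed $c>0$, both limits may be taken along $t=n^{-c}$, $n\in\mathbb N$.*

**(c)** $\sigma_-\le\underline D_0\le\overline D_0\le\sigma_+$.

Under (F), this is the full statement of the main theorem of [5], Theorem 2.1 there.

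## 2. Earlier work and what is new

Geometric-mean quantization was introduced by Graf and Luschgy [3]. They and Zhu [6] used mass-threshold partitions for self-similar and self-conformal measures. The general formula (a), with (b), is due to Kesseböhmer and Niemann [5], and theirs is the only earlier proof I know of. As explained in [5], part (c) under (F) can also be obtained through local dimensions, by combining theorems of Zhu [6] and Heurteaux [4].

The proof in [5] has four ingredients:

- depth and cardinality estimates for the stopping partition (Lemma 2.4(1));
- two exponential tail estimates for $\tau_t$, each summed over generations with its own cut-off (Lemma 2.4(2));
- a comparison of codebooks with the stopping partition (Lemma 2.5);
- a sampling lemma (Lemma 2.6).

The proof below needs neither of the first two. It differs as follows.

1. **A different codebook.** In [5] a point is placed in every stopping cube. These cubes must then be counted, and the count $O(t^{-1}\log(1/t))$ uses (F) and loses a logarithm. We place a point only in each *minimal cube of mass at least $t$*. These cubes are disjoint, so there are at most $1/t$ of them. This gives directly the inequality $L(1/N)\le B(N)+1$, which involves neither $d$ nor the constants in (F).

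2. **One inequality for both spectral bounds.** We write a convergent moment series as an integral, keep a single term of the integrand, and apply Jensen's inequality. The result is the subgradient inequality that defines $[\sigma_-,\sigma_+]$. No tail estimates or local dimensions occur.

3. **A weaker hypothesis.** For arbitrary codebooks we keep the covering idea of [5, Lemma 2.5], but finish with $\min(t,m)\le t^{1-\varepsilon}m^\varepsilon$. This removes the remaining cut-off in the generation and shows that (H) suffices. Section 4, which is not needed for the Theorem, shows in what sense (H) is sharp.

The elementary tools are standard. Identity (1) below is [5, Proposition 2.7(1)], and is the familiar formula for the mean depth of a parsing tree; compare [2]. Piercing a family of nested or disjoint sets at its minimal members is folklore. Step 4 is modelled on the derivation of the entropy bound from Kraft's inequality [1, Chapter 5]; a Jensen argument of this kind is used in [5] for the cruder bound $L(t)\ge\log(1/t)/d$. No result from these sources is assumed.

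## 3. Proof of the Theorem

Given $0<t<1$, call a dyadic cube *heavy* if its mass is at least $t$, and *light* otherwise. The unit cube is heavy. Since $m_k\to0$, there are only finitely many heavy cubes. Those containing $x$ are exactly $Q_0(x),\dots,Q_{\tau_t(x)-1}(x)$. Integrating their number gives
$$
L(t)=\sum_{Q\text{ heavy}}\nu(Q). \tag{1}
$$
In particular $L(t)$ is finite. It increases to $\infty$ as $t\downarrow0$, because every generation has total mass $1$.

### Step 1. A good codebook

The heavy cubes that are minimal under inclusion are pairwise disjoint, so there are at most $1/t$ of them. Let $A$ consist of one point from each. Every heavy cube contains a minimal one, and so meets $A$. Applying this to $Q_{\tau_t(x)-1}(x)$ gives $\operatorname{dist}(x,A)\le2^{1-\tau_t(x)}$ for every $x$. Hence
$$
B(1/t)\ge L(t)-1. \tag{2}
$$

### Step 2. Arbitrary codebooks

Let $1\le\#A\le N$ and $0<\varepsilon<1$. Let $\mathcal F_k$ be the set of cubes of $\mathcal D_k$ that contain a point at distance less than $2^{-k}$ from $A$. An open ball of radius $2^{-k}$ meets at most $3^d$ cubes of $\mathcal D_k$, so $\#\mathcal F_k\le3^dN$. For every $x$,
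$$
-\log\operatorname{dist}(x,A)\le\#\{k\ge0:\operatorname{dist}(x,A)<2^{-k}\}\le\#\{k\ge0:Q_k(x)\in\mathcal F_k\}.
$$
The right side has integral $\sum_k\sum_{Q\in\mathcal F_k}\nu(Q)$. By (1), the heavy cubes contribute at most $L(t)$ to this sum. A light cube of $\mathcal D_k$ has mass at most $\min(t,m_k)\le t^{1-\varepsilon}m_k^\varepsilon$. Hence
$$
B(N)\le L(t)+3^dS_\varepsilon\,Nt^{1-\varepsilon}. \tag{3}
$$

### Step 3. Parts (a) and (b)

Take $t=1/N$, and apply (3) with $N^{1-\varepsilon}$ in place of $N$. Together with (2), this gives
$$
B(N^{1-\varepsilon})-3^dS_\varepsilon\ \le\ L(1/N)\ \le\ B(N)+1\qquad\text{for all real }N>1. \tag{4}
$$
In particular, $B(N)$ is finite and tends to $\infty$.

Let $\operatorname{Lim}$ stand for either $\liminf$ or $\limsup$ as $N\to\infty$, and put $b=\operatorname{Lim}B(N)/\log N\in[0,\infty]$. Dividing (4) by $\log N$ yields
$$
(1-\varepsilon)\,b\le\operatorname{Lim}\frac{L(1/N)}{\log N}\le b .
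$$
Letting $\varepsilon\downarrow0$ and taking reciprocals proves (a).

If $(n+1)^{-c}<t\le n^{-c}$, then $L(n^{-c})\le L(t)\le L((n+1)^{-c})$, while $\log(1/t)\sim c\log n\sim c\log(n+1)$ as $n\to\infty$. This proves (b).

### Step 4. Part (c)

Fix $q>0$ with $q\ne1$, and a real number $s>\overline\beta(q)$. Discard the null set of points that lie in a cube of mass zero. By the root test,
$$
Z:=\int\sum_{k\ge0}2^{-sk}\,\nu(Q_k(x))^{q-1}\,d\nu(x)=\sum_{k\ge0}2^{-sk}\sum_{Q\in\mathcal D_k}\nu(Q)^q<\infty .
$$
Keep only one term of the integrand:

- if $q<1$, the first light cube, $k=\tau_t(x)$;
- if $q>1$, the last heavy cube, $k=\tau_t(x)-1$.

In both cases $\nu(Q_k(x))^{q-1}\ge t^{q-1}$ and $2^{-sk}\ge2^{-s\tau_t(x)-|s|}$. Jensen's inequality therefore gives
$$
Z\ \ge\ t^{q-1}\int2^{-s\tau_t-|s|}\,d\nu\ \ge\ t^{q-1}\,2^{-sL(t)-|s|},
$$
that is,
$$
(1-q)\log(1/t)\le sL(t)+|s|+\log Z .
$$

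Let $D$ be $\underline D_0$ or $\overline D_0$. By (a), there is a sequence $t\downarrow0$ along which $\log(1/t)/L(t)\to D$. Divide by $L(t)$, which tends to $\infty$, pass to the limit along this sequence, and then let $s\downarrow\overline\beta(q)$. We obtain
$$
(1-q)\,D\le\overline\beta(q).
$$
After division by $1-q$, the limit $q\uparrow1$ gives $D\le\sigma_+$, and the limit $q\downarrow1$ gives $D\ge\sigma_-$. This completes the proof of the Theorem. $\qquad\blacksquare$

## 4. Complement: sharpness of the hypothesis

Since $m_k$ is non-increasing, $k\,m_k^\varepsilon\le S_\varepsilon$. It follows that (H) is equivalent to
$$
m_k=O(k^{-p})\quad\text{for every }p>0 .
$$
This is strictly weaker than (F). For example, a random number whose binary digits are independent and fair at the square positions, and zero elsewhere, has a law with $m_k=2^{-\lfloor\sqrt k\rfloor}$.

In [5, Remark 2.3] the formula is shown to fail for an atomless measure with $B\equiv\infty$. The next example shows that no single exponent $p$ suffices, even when $B$ is finite.

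**Proposition.** *For every integer $p\ge2$ there is a probability measure on $[0,1]$ with $m_k=O(k^{-p})$ and $B(N)<\infty$ for all $N$, such that*
$$
\overline D_0\le\frac{p-1}{p}<\frac{p}{p+1}=\lim_{t\downarrow0}\frac{\log(1/t)}{L(t)} .
$$

*Proof.* Let $\omega_1,\omega_2,\dots$ be independent fair bits, and let $J$ be the index of the first $1$, so that $\mathbb P(J=j)=2^{-j}$. Insert $2^J$ zeros after $\omega_{pJ}$. Let $X$ be the number with the resulting binary expansion, and let $\nu$ be its law.

*Masses.* Whether a digit is an inserted one is determined by the digits before it. So if exactly $i$ of the first $k$ digits are original bits, then $\nu(Q_k(X))=2^{-i}$. If $k>i$, then $pJ\le i$ and $k\le i+2^J$. In all cases, therefore,
$$
k\le i+2^{i/p}\le(p+1)2^{i/p}.
$$
This gives $m_k\le((p+1)/k)^p$ for $k\ge1$. Hence $S_\varepsilon<\infty$ for $1/p<\varepsilon<1$, and Step 2 shows that $B$ is finite.

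*Mean depth.* The stopping depth $\tau_{2^{-n}}(X)$ is the position of $\omega_{n+1}$ in the expansion, namely $n+1+2^J\mathbf 1_{\{pJ\le n\}}$. Thus
$$
L(2^{-n})=n+1+\lfloor n/p\rfloor .
$$
By monotonicity, $L(t)/\log(1/t)\to(p+1)/p$.

*A better codebook.* Truncate $X$ after $K=n+2^J\mathbf 1_{\{(p-1)J\le n\}}$ digits, and let $A$ be the set of possible results. On each of the at most $n$ events $\{J=j\}$ with $(p-1)j\le n$, the result depends only on $\omega_{j+1},\dots,\omega_{\max(n,pj)}$, which are at most $n$ bits. On the remaining event it has $n$ digits. Hence $\#A\le(n+1)2^n$. Since $\operatorname{dist}(X,A)\le2^{-K}$,
$$
B\big((n+1)2^n\big)\ge\mathbb E K=n+\lfloor n/(p-1)\rfloor .
$$
By monotonicity, $\liminf_{N\to\infty}B(N)/\log N\ge p/(p-1)$, which is the claimed bound on $\overline D_0$. $\qquad\blacksquare$

## References

[1] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

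[2] M. Drmota, Y. A. Reznik and W. Szpankowski, Tunstall code, Khodak variations, and random walks, *IEEE Trans. Inform. Theory* 56 (2010).

[3] S. Graf and H. Luschgy, Quantization for probability measures with respect to the geometric mean error, *Math. Proc. Cambridge Philos. Soc.* 136 (2004).

[4] Y. Heurteaux, Dimension of measures: the probabilistic approach, *Publ. Mat.* 51 (2007).

[5] M. Kesseböhmer and A. Niemann, Geometric mean quantization via adaptive approximation, arXiv:2609.26950 (2026).

[6] S. Zhu, A note on the quantization for probability measures with respect to the geometric mean error, *Monatsh. Math.* 167 (2012).
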